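# A short computer-free proof of the Baez–Bagdasaryan–Gibbs bound for Lebesgue's universal covering problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez, Bagdasaryan and Gibbs proved, with computer assistance, that some convex set of area at most $0.8441153$ contains a congruent copy of every planar set of diameter $1$. We give a short proof that can be checked entirely by hand. Our cover is an octagon with one corner trimmed by two parabolas, and its area is less than $0.844113$.

## 1. Introduction

A *universal cover* is a convex subset of the plane that contains a congruent copy of every planar set of diameter $1$. Reflections are allowed. In 1914 Lebesgue asked how small its area can be.

**Known results.** Pál [8] showed that the regular hexagon of width $1$ is a universal cover, and that two of its corners can be cut off, leaving area $0.845299\ldots$. Sprague [9] trimmed a third corner with two circular arcs and reached $0.8441377\ldots$. Hansen [5] removed a further area of order $10^{-11}$.

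Gibbs [3] had the idea of slanting Pál's two cuts and then using a reflection; his preprint reports the computed value $0.844113$. Baez, Bagdasaryan and Gibbs [1] published a simpler form of this construction, with the bound $0.8441153$. The best upper bound known is $0.8440935944$, obtained by Gibbs [4] with a longer argument. For lower bounds, Brass and Sharifi [2] proved $0.832$, and recent preprints give $0.834$ [10] and $0.8344$ [7].

We prove the main theorem of [1] with a slightly smaller constant.

**Theorem.** *The set $U$ defined in (4) below is a universal cover of area less than $0.844113$. In particular, there is a universal cover of area at most $0.8441153$.*

**What is new.** The contribution is the cover $U$ and the simpler proof. We do not improve the record of [4].

The simplest earlier proof we know is that of [1]. It removes from a slanted Sprague cover an extra region whose vertices are intersection points of four unit circles. The removal is justified in three cases, each ending in a geometric condition left to numerical calculation. The area is then found by computer, and it meets the stated bound with a margin of $3\cdot10^{-9}$ after the slant angle has been finely tuned. The areas in [3] and [4] are also found by computer.

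We use a different rule for deciding whether to reflect (Step 3 of Lemma 1). With this rule, Sprague's argument already removes enough area, so the extra region and its side conditions are not needed. There is also enough room to replace the circular arcs by parabolas. No intersection of curves is ever computed, and the only irrational number to be approximated is $\sqrt3$.

**Credit.** Steps 1 and 2 of Lemma 1 are Pál's argument, with the slant of [3, 1]. The axis of reflection is the one used in [3, 1], and the effect of this reflection on the contact points of the body is also exploited in [4]. Lemma 2 is Sprague's argument. Everything we need from these sources is proved below.

The only result we quote is the classical completion theorem, on which the earlier proofs also rely.

> **Completion theorem** (Pál; see [6, Theorem 7.2.2]). Every planar set of diameter $1$ is contained in a compact convex set of constant width $1$.

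## 2. The cover

Put
$$u(\theta)=(\cos\theta,\sin\theta),\qquad S(\theta)=\{z\in\mathbb R^2: z\cdot u(\theta)\le\tfrac12\},\qquad t(\gamma)=\tfrac12\tan\frac\gamma2=\frac{1-\cos\gamma}{2\sin\gamma}.$$
The function $t$ is increasing for $0<\gamma<180^\circ$. Define the angles $\alpha$ and $\beta$ by
$$t(\alpha)=0.128,\qquad \beta=60^\circ-\alpha .$$
We use $1.7320508<\sqrt3<1.7320509$ throughout. Since $t(30^\circ)=1-\sqrt3/2$, we have
$$t(\alpha)<t(30^\circ)<0.134, \tag{1}$$
so $0<\alpha<30^\circ<\beta<60^\circ$. The subtraction formula for the tangent gives
$$t(\beta)=\frac{1-0.256\sqrt3}{2(\sqrt3+0.256)}<\frac{0.556595}{3.9761}<0.1399852<0.14. \tag{2}$$

Let $H$ be the regular hexagon of width $1$, and let $P$ be the octagon obtained by cutting off two of its corners:
$$H=\bigcap_{k=0}^5S(k\cdot60^\circ),\qquad P=H\cap S(180^\circ-\alpha)\cap S(300^\circ-\alpha).$$

We trim the vertex $V$ of $P$ between the sides with outer normals $u(0^\circ)$ and $u(60^\circ)$. Attach an orthonormal frame to each of these two sides:
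$$n_1=u(0^\circ),\quad e_1=u(90^\circ);\qquad n_2=u(60^\circ),\quad e_2=u(-30^\circ).$$
For $i=1,2$, give a point $z$ the Cartesian coordinates
$$x_i=z\cdot e_i,\qquad y_i=\tfrac12-z\cdot n_i .$$
Thus $x_i$ is measured along side $i$ from its midpoint towards $V$, and $y_i$ is measured inwards from that side. On $H$ we have $0\le y_i\le1$ and $x_i<1$. We record three identities:
$$\begin{aligned}
u(180^\circ-\gamma)&=-\cos\gamma\; n_1+\sin\gamma\; e_1,\\
u(240^\circ+\gamma)&=-\cos\gamma\; n_2+\sin\gamma\; e_2,\\
u(\alpha)&=\phantom{-}\cos\beta\; n_2+\sin\beta\; e_2 .
\end{aligned} \tag{3}$$

Finally, let
$$f_1(x)=\begin{cases}\tfrac12(x-0.128)^2,&x\ge0.128,\\ 0,&x\le 0.128,\end{cases}\qquad
f_2(x)=\begin{cases}\tfrac12(x-0.128)(x-0.14),&x\ge0.14,\\ 0,&x\le 0.14,\end{cases}$$
and define
$$U=\{z\in P:\ y_1\ge f_1(x_1)\ \text{ and }\ y_2\ge f_2(x_2)\}. \tag{4}$$
Both functions $f_i$ are convex and nondecreasing. In particular, $U$ is convex.

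## 3. The set $U$ is a universal cover

By a *body* we mean a compact convex set $K$ of constant width $1$. Its support function $h(\theta)=\max_{z\in K}z\cdot u(\theta)$ is continuous and satisfies
$$h(\theta)+h(\theta+180^\circ)=1 .$$
Any two points of $K$ are at distance at most $1$, as one sees by projecting onto the line through them.

Call an angle $\theta$ *good* for $K$ if $K\subseteq S(\theta)$, that is, if $h(\theta)\le\frac12$. Then **of any two opposite angles, at least one is good.**

**Lemma 1.** *Every body has a congruent copy $K\subseteq P$ for which at least one of the angles $\alpha$, $240^\circ+\alpha$, $270^\circ$ is good.*

*Proof.* *Step 1: move the body into $H$.* The continuous function
$$h(\theta)+h(\theta+120^\circ)+h(\theta+240^\circ)-\tfrac32$$
is replaced by its negative when $\theta$ increases by $180^\circ$, so it has a zero. Rotate the body so that $\theta=0$ is a zero. Translations do not change this function, because $u(\theta)+u(\theta+120^\circ)+u(\theta+240^\circ)=0$. Translate so that $h(0^\circ)=h(120^\circ)=\frac12$. Then $h(240^\circ)=\frac12$, and $h=\frac12$ at the three opposite angles as well. The body now lies in $H$.

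*Step 2: rotate it into $P$.* Consider the three angles $60^\circ-\alpha$, $180^\circ-\alpha$, $300^\circ-\alpha$. Either two of them are good or two of their opposites are good. After a half-turn if necessary, two of them are good. After a further rotation by a multiple of $120^\circ$, the angles $180^\circ-\alpha$ and $300^\circ-\alpha$ are good. These rotations about the origin preserve $H$, so the body now lies in $P$.

*Step 3: reflect if necessary.* If one of the angles $\alpha$, $240^\circ+\alpha$, $270^\circ$ is good, we are done. Otherwise their opposites
$$180^\circ+\alpha,\qquad 60^\circ+\alpha,\qquad 90^\circ$$
are all good. Reflect the body in the horizontal axis. This preserves $H$ and sends $\theta$ to $-\theta$, so the angles
$$180^\circ-\alpha,\qquad 300^\circ-\alpha,\qquad 270^\circ$$
are good for the mirror image. Hence the mirror image lies in $P$, and $270^\circ$ is good for it. ∎

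**Lemma 2.** *Let $K\subseteq H$ be a body, let $i\in\{1,2\}$, and let $0<\gamma<180^\circ$. Suppose that*
$$z\cdot(-\cos\gamma\;n_i+\sin\gamma\;e_i)\le\tfrac12\qquad\text{for all }z\in K.$$
*Then every point of $K$ with $x_i\ge t(\gamma)$ satisfies $y_i\ge\frac12(x_i-t(\gamma))^2$.*

*Proof.* The body has width $1$ and lies in the strip $0\le y_i\le 1$. It therefore contains a point $p=s\,e_i-\frac12n_i$, with coordinates $(s,1)$. The hypothesis at $p$ reads $\frac12\cos\gamma+s\sin\gamma\le\frac12$, that is, $s\le t(\gamma)$.

Every point of $K$ is within distance $1$ of $p$, so $(x_i-s)^2+(1-y_i)^2\le1$. Hence $2y_i\ge(x_i-s)^2$. When $x_i\ge t(\gamma)$, this is at least $(x_i-t(\gamma))^2$. ∎

By the completion theorem, it suffices to show that a body $K$ placed as in Lemma 1 lies in $U$. Fix $z\in K$. Since $y_i\ge0$, we need to check $y_i\ge f_i(x_i)$ only where $f_i(x_i)>0$.

*Side 1.* The angle $180^\circ-\alpha$ is good. By (3), Lemma 2 applies with $i=1$ and $\gamma=\alpha$, and gives $y_1\ge f_1(x_1)$.

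*Side 2.* Assume $x_2>0.14$. If $240^\circ+\alpha$ or $270^\circ$ is good, then by (3) Lemma 2 applies with $i=2$ and with $\gamma=\alpha$ or $\gamma=30^\circ$. By (1),
$$2y_2\ge(x_2-0.134)^2\ge(x_2-0.134)^2-0.006^2=2f_2(x_2).$$
Otherwise $\alpha$ is good. By (3), this gives $(\frac12-y_2)\cos\beta+x_2\sin\beta\le\frac12$, that is, $y_2\ge(x_2-t(\beta))\tan\beta$. Now $t(\beta)<0.14$, $\tan\beta>\tan 30^\circ>\frac12$ and $x_2<1$, so
$$2y_2\ge x_2-0.14\ge(x_2-0.128)(x_2-0.14)=2f_2(x_2).$$

Thus $K\subseteq U$, and $U$ is a universal cover.

## 4. The area of $U$

**The octagon.** Every side of $P$ is tangent to the circle of radius $\frac12$ about the origin. The radii to the points of tangency divide $P$ into eight kites, and a kite with central angle $\gamma$ has area $\frac12t(\gamma)$. In order, the central angles are
$$60^\circ,\ 60^\circ,\ \beta,\ \alpha,\ 60^\circ,\ \beta,\ \alpha,\ 60^\circ .$$
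Put $c=t(60^\circ)=\sqrt3/6$. By (2),
$$\operatorname{area}P=2c+t(\alpha)+t(\beta)<0.5773503+0.128+0.1399852=0.8453355. \tag{5}$$

**The trimmed corner.** In both coordinate systems $V$ is the point $(c,0)$, and the centre of $H$ is $(0,\frac12)$. The segment joining them splits the kite at $V$ into two triangles with disjoint interiors:
$$T_i=\{y_i\ge0,\ \ 0\le x_i\le c(1-2y_i)\}\subseteq P,\qquad i=1,2.$$
Let $\eta_i=f_i(0.28)$, so that $\eta_1=0.011552$ and $\eta_2=0.01064$. Since $c>0.288675$ and $\eta_i<0.012$, we have $c(1-2\eta_i)>0.28$. As $f_i$ is nondecreasing, the two disjoint sets
$$\{0\le x_i\le0.28,\ \ 0\le y_i<f_i(x_i)\}\qquad\text{and}\qquad\{0\le y_i<\eta_i,\ \ 0.28<x_i\le c(1-2y_i)\}$$
both lie in $T_i\setminus U$.

The first set has area $I_i=\int_0^{0.28}f_i(x)\,dx$. The second is a trapezoid of height $\eta_i$ and mean width $w_i=c(1-\eta_i)-0.28$. From $c>0.288675$ we get $w_1>0.00534$ and $w_2>0.0056$. The four areas therefore satisfy
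$$\begin{aligned}
I_1&=\tfrac16(0.152)^3&&>0.0005853,\\
I_2&=\tfrac16(0.14)^3+0.003\,(0.14)^2&&>0.0005161,\\
\eta_1w_1&>0.011552\cdot0.00534&&>0.0000616,\\
\eta_2w_2&>0.01064\cdot0.0056&&>0.0000595.
\end{aligned}$$
Their sum exceeds $0.0012225$. With (5), this gives
$$\operatorname{area}U<0.8453355-0.0012225=0.844113 .$$
The theorem is proved. ∎

**Remark (motivation only).** Write $t(\alpha)=t(30^\circ)-\varepsilon$. Slanting the cuts increases the area of Pál's octagon by about $\varepsilon^2$. It also moves one of Sprague's two arcs inwards and the other outwards, and each move changes the area by about $0.011\,\varepsilon$. Step 3 of Lemma 1 undoes the outward move, up to second-order terms. The net gain is roughly $0.011\,\varepsilon-\varepsilon^2$. This suggests taking $\varepsilon\approx0.006$, which explains the constants $0.128$, $0.134$ and $0.14$.
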